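\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\F}{\mathbb{F}}

\newtheorem{Theorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{On the compression ratio of a finite group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The \emph{compression ratio} $\kappa(G)$ of a finite group $G$ is its order divided by its minimal faithful permutation degree. It is at most the least index $\iota(G)$ of a cyclic subgroup of prime-power order, and Babai, Goodman and Pyber proved in 1993 that it tends to infinity with $\iota(G)$.

We show that the two invariants are polynomially related: every non-trivial finite group satisfies $\kappa(G)\ge\frac12\iota(G)^{1/10}$. We also determine the best possible exponent for soluble groups, which is $1/3$, and for nilpotent groups, which is $1/2$.
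\end{abstract}

\maketitle

\section{Introduction}

For a non-trivial finite group $G$, write $\mu(G)$ for the smallest $n$ such that $G$ is isomorphic to a subgroup of $\Sym(n)$. Cayley's theorem gives $\mu(G)\le|G|$, and it is a basic problem to decide by how much this can be improved. As in \cite{Becker}, we call
\[
\kappa(G)=|G|/\mu(G)
\]
the \emph{compression ratio} of $G$.

There is one evident obstruction to compressing a group. An element of prime-power order $m$ has a cycle of length $m$ in every faithful action. So if $\iota(G)$ denotes the least index in $G$ of a cyclic subgroup of prime-power order, then $\kappa(G)\le\iota(G)$. Babai, Goodman and Pyber \cite{BGP} showed that, in a qualitative sense, there is no other obstruction: $\kappa(G)\ge\psi(\iota(G))$ for an explicit function $\psi$ which tends to infinity. Their theorem leaves the question of whether $\kappa(G)$ is bounded below by a fixed power of $\iota(G)$.\footnote{We quote the theorem from the accounts in \cite{BenPorath} and \cite[Section 4.1]{EST}. Our recollection is that $\psi(x)$ has the form $\exp(c\sqrt{\log x})$, and that the question of a polynomial bound goes back to \cite{BGP}. We have not been able to check these two points against the original, and no proof below depends on them.} We know of no earlier polynomial bound for arbitrary finite groups, and the main purpose of this paper is to prove one.

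\begin{Theorem}\label{T:main}
Every non-trivial finite group $G$ satisfies
\[
\tfrac12\,\iota(G)^{1/10}\le\kappa(G)\le\iota(G).
\]
\end{Theorem}

Thus a group with no faithful representation of degree less than $|G|/k$ has a cyclic subgroup of prime-power order and index at most $(2k)^{10}$. Equivalently, if $m$ is the largest prime power which is the order of an element of $G$, then $\mu(G)\le2|G|^{9/10}m^{1/10}$.

For soluble and for nilpotent groups we find the exact exponents.

\begin{Theorem}\label{T:soluble}
Let $G$ be a non-trivial finite group.
\begin{enumerate}
\item If $G$ is soluble, then $\kappa(G)\ge\frac12\iota(G)^{1/3}$.
\item If $G$ is nilpotent, then $\kappa(G)\ge\frac25\iota(G)^{1/2}$.
\end{enumerate}
Neither exponent can be increased, whatever positive constant is placed in front.
\end{Theorem}

Theorem \ref{T:main} depends on the classification of finite simple groups, whereas Theorem \ref{T:soluble} is elementary. Together they place the optimal exponent for arbitrary finite groups between $1/10$ and $1/3$. We have not determined its value.

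\subsection{Notation}

All groups are finite. If $N$ is a non-trivial normal subgroup of $G$, then $f(G,N)$ denotes the largest order of a subgroup of $G$ which does not contain $N$.

For a prime $p$ and a group $X$, we write $|X|_p$ for the order of a Sylow $p$-subgroup and $e_p(X)$ for its exponent. We put $|X|_{p'}=|X|/|X|_p$ and
\[
\iota_p(X)=|X|_p/e_p(X).
\]
Since $X$ has a cyclic subgroup of order $e_p(X)$, we have
\begin{equation}\label{eq:split}
\iota(X)\le|X|_{p'}\,\iota_p(X).
\end{equation}

A subgroup $Y$ of $X$ is \emph{intravariant} if every automorphism of $X$ maps $Y$ to a conjugate of $Y$. Sylow subgroups have this property. The \emph{natural module} for $\Alt(n)$ or $\Sym(n)$ in characteristic $p$ is the non-trivial composition factor of the permutation module of degree $n$. For $n\ge5$ it is absolutely irreducible, of dimension $n-2$ if $p$ divides $n$ and $n-1$ otherwise.

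\subsection{Background}

Johnson \cite{Johnson} determined the groups with $\kappa(G)=1$. Elias, Silberman and Takloo-Bighash \cite{EST} applied the theorem of Babai, Goodman and Pyber to find the limit points of $\mu(G)/|G|$, and Ben-Porath \cite{BenPorath} has recently used it in counting polynomials with a given Galois group. (The same three authors proved a different theorem, on the index of the soluble radical, whose optimal exponent is found in \cite{Zheng}.) The proof in \cite{BGP} produces two large subgroups with trivial intersection. We use instead one subgroup for each direct factor of the socle, as is done in \cite{Johnson,EST}.

Britnell, Saunders and Skyner \cite{BSS} classified the groups of order $p^5$ having a quotient of larger minimal degree. They detect a small degree through large subgroups which miss a given central element, and they build these subgroups around a non-central element $w$ of order $p$. Commutation with $w$ defines a linear map over $\F_p$. The subgroups exist when this map has enough eigenvectors, and that is decided by a quadratic residue condition.

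Two of our arguments have some resemblance to theirs. In Proposition \ref{prop:pgroup} we choose $w$ so that commutation with $w$ has image of order at most $p$, and iterate the construction. For arbitrary groups we replace $\langle w\rangle$ by larger subgroups, lifted from chief factors. A quadratic residue condition, arranged so that eigenvectors fail to exist, gives the extremal soluble groups.

The main difficulty lies with alternating composition factors of large degree, in which the Sylow subgroups are too small to be of use. Non-split extensions of alternating groups can have large minimal degree; see \cite{GL}, and \cite{Chamberlain} for quasisimple groups. We show that either such a factor acts on a chief factor large enough to compensate for it, or else an alternating group of about half the degree can be lifted.

The following known results will be needed.

\begin{theorem}[{\cite[Theorem 5.4.10]{Gorenstein}}]\label{thm:rank}
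A $p$-group with no normal subgroup isomorphic to $C_p\times C_p$ has a cyclic subgroup of index at most $2$.
\end{theorem}

\begin{theorem}[Lev \cite{Lev}]\label{thm:lev}
A non-abelian simple group $S$ has a proper subgroup of order at least $|S|^{1/2}$.
\end{theorem}

\begin{theorem}[James {\cite[Theorem 7]{James}}]\label{thm:james}
Let $n\ge25$. Over an algebraically closed field, an irreducible module for $\Sym(n)$ of dimension at most $n(n-5)/2$ is either one-dimensional, or the tensor product of the natural module with a one-dimensional module.
\end{theorem}

By Clifford's theorem, it follows that for $n\ge25$ an irreducible module for $\Alt(n)$ which is neither trivial nor natural has dimension at least $n(n-5)/4$.

\begin{theorem}[Schur \cite{Schur}]\label{thm:schur}
For $n\ge8$, the universal central extension $2.\Alt(n)$ of $\Alt(n)$ has centre of order $2$. A product of $2a$ disjoint transpositions, with $a\ge1$, lifts to elements of order $4$ if $a$ is odd, and of order $2$ if $a$ is even.
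\end{theorem}

\subsection{Organisation of the paper}

Section \ref{s:prelim} reduces both theorems to estimates for $f(G,N)$, and gives the estimates which come from a non-abelian minimal normal subgroup or from a Sylow subgroup. Theorem \ref{T:soluble} is proved in Section \ref{s:soluble}. In Section \ref{s:general} we study extensions of $p$-groups by powers of a simple group, and deduce Theorem \ref{T:main}.

\section{Preliminaries}\label{s:prelim}

\subsection{First reduction}

The subgroups $B_i$ in the next proof are those used in \cite[Section 4.1]{EST}.

\begin{lemma}\label{lem:reduction}
Let $G$ be a non-trivial group, and let $b\ge1$ and $c\ge2$ be real numbers. Suppose that $\iota(X)\le b\,f(X,N)^c$ for every quotient $X$ of $G$ and every minimal normal subgroup $N$ of $X$. Then
\[
\kappa(G)\ge\tfrac23\,(\iota(G)/b)^{1/c}.
\]
\end{lemma}
\begin{proof}
Write the socle $\Sigma$ of $G$ as a direct product $N_1\times\dots\times N_s$ of minimal normal subgroups of $G$, and let $B_i$ be the product of all the factors except $N_i$. Then $\Sigma/B_i$ is a minimal normal subgroup of $G/B_i$. Let $K_i/B_i$ be a subgroup of largest order not containing it. The core of $K_i$ in $G$ meets $\Sigma$ in $B_i$, and the subgroups $B_i$ have trivial intersection. So $G$ acts faithfully on the disjoint union of the coset spaces $G/K_i$.

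An element of prime-power order in $G/B_i$ is the image of an element of prime-power order in $G$. Hence $\iota(G/B_i)\ge\iota(G)/|B_i|$, and the hypothesis gives
\[
|G:K_i|\le\frac{|G|}{|B_i|}\left(\frac{b\,|B_i|}{\iota(G)}\right)^{1/c}\le|G|\left(\frac{b}{\iota(G)}\right)^{1/c}|B_i|^{-1/2}.
\]
Now $|B_i|\ge2^{s-1}$, and $s\,2^{-(s-1)/2}\le3/2$ for every positive integer $s$. The lemma follows on summing over $i$.
\end{proof}

\subsection{Non-abelian minimal normal subgroups}

\begin{proposition}\label{prop:nonabelian}
If $N$ is a non-abelian minimal normal subgroup of $G$, then $|G|\le f(G,N)^4$.
\end{proposition}
\begin{proof}
Let $S$ be one of the $t$ simple direct factors of $N$, and put $C=C_G(S)$. The other factors lie in $C$, and so $t\le|S|^{t-1}\le|C|$. Since $S$ is generated by two elements \cite{AG}, we have $|\Aut(S)|\le|S|^2$. Hence
\[
|G|=t\,|N_G(S)|\le t\,|S|^2|C|\le|S|^2|C|^2.
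\]
Take a proper subgroup $Y$ of $S$ with $|Y|^2\ge|S|$, by Theorem \ref{thm:lev}. The subgroup $K=Y\times C$ meets $S$ in $Y$, so it does not contain $N$, and $|K|^4\ge|G|$.
\end{proof}

\subsection{Normal $p$-subgroups}

The inductive step below is the familiar one from the theory of rational representations of $p$-groups \cite{Roquette}. We keep track of the exponent as it is repeated.

\begin{proposition}\label{prop:pgroup}
Let $P$ be a $p$-group, and let $Z$ be a central subgroup of order $p$. Then $P$ has a subgroup $K$ with $K\cap Z=1$ and $2|K|^2\ge\iota_p(P)$.
\end{proposition}
\begin{proof}
We use induction on $|P|$. By Theorem \ref{thm:rank} we may take $K=1$, unless $P$ has a normal subgroup $A\cong C_p\times C_p$. In that case we may suppose that $Z\le A$; for otherwise we can replace $A$ by $Z\times Z_1$, where $Z_1$ is a subgroup of order $p$ in $A\cap Z(P)$.

Choose $w\in A\setminus Z$. Since $A/Z$ is central in $P/Z$, the map $g\mapsto[w,g]$ is a homomorphism from $P$ to $Z$. Its kernel $C=C_P(w)$ therefore has index at most $p$. The group $C/\langle w\rangle$ has order at least $|P|/p^2$ and exponent at most $e_p(P)$. By induction it has a subgroup $K/\langle w\rangle$ which meets $A/\langle w\rangle$ trivially, with $2(|K|/p)^2\ge\iota_p(P)/p^2$. This $K$ has the required properties.
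\end{proof}

A non-trivial normal $p$-subgroup $N$ of a group $G$ lies in a Sylow $p$-subgroup of $G$, and meets its centre non-trivially. So Proposition \ref{prop:pgroup} gives
\begin{equation}\label{eq:sylow}
\iota_p(G)\le2f(G,N)^2.
\end{equation}

\section{Soluble groups}\label{s:soluble}

\subsection{Lower bounds}

\begin{proposition}\label{prop:soluble}
Let $N$ be a minimal normal subgroup of a soluble group $G$. Then $\iota(G)\le2f(G,N)^3$. If $G$ is nilpotent, then $\iota(G)\le2f(G,N)^2$.
\end{proposition}
\begin{proof}
The subgroup $N$ is a $p$-group for some prime $p$. A Hall $p'$-subgroup $L$ of $G$ does not contain $N$, and so $|G|_{p'}\le f(G,N)$. The first assertion now follows from (\ref{eq:split}) and (\ref{eq:sylow}).

If $G$ is nilpotent, then $G=P\times L$, where $P$ is the Sylow $p$-subgroup, and $N$ is central of order $p$. Take $K\le P$ as in Proposition \ref{prop:pgroup}, with $Z=N$. Then $K\times L$ does not contain $N$, and $2|K\times L|^2\ge\iota_p(G)|G|_{p'}\ge\iota(G)$.
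\end{proof}

\subsection{Extremal groups}

Let $p$ be an odd prime, and write $\F_{p^2}=\F_p(\theta)$, where $\alpha=\theta^2$ is a quadratic non-residue modulo $p$. Define an alternating form on $\F_{p^2}$ by
\[
\omega(u_1+u_2\theta,\,v_1+v_2\theta)=u_1v_2-u_2v_1.
\]
Let $E_p$ be the set $\F_{p^2}\times\F_p$ with the product $(u,s)(v,t)=(u+v,\,s+t+\omega(u,v))$. This is an extraspecial group of order $p^3$ and exponent $p$, with centre $Z=\{0\}\times\F_p$.

Let $C$ be the cyclic group of order $p+1$ consisting of the elements of norm $1$ in $\F_{p^2}$. Multiplication by $c\in C$ has determinant $1$ over $\F_p$, and so $C$ acts on $E_p$ by the automorphisms $(u,s)\mapsto(cu,s)$. Put $G_p=E_p\rtimes C$.

\begin{proposition}\label{prop:examples}
We have $\kappa(E_p)=p$ and $\iota(E_p)=p^2$, while $\kappa(G_p)=2p$ and $\iota(G_p)\ge p^3$.
\end{proposition}
\begin{proof}
The centralizer of $E_p$ in $G_p$ is $Z$, and so $Z$ is the unique minimal normal subgroup of each of the two groups. In each case, therefore, the compression ratio is the largest order of a subgroup $K$ with $K\cap Z=1$.

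For such a subgroup we have $|K\cap E_p|\le p$, since a subgroup of $E_p$ which maps onto $E_p/Z$ contains $E_p'=Z$. The subgroup $U=\F_p\times\{0\}$ attains this bound, and the statements about $E_p$ follow.

Now let $K\le G_p$. If $K\cap E_p=1$ then $|K|\le p+1$. Otherwise the image of $K\cap E_p$ in $E_p/Z$ is a line, which is invariant under $K$. So each element $c=c_1+c_2\theta$ of the image of $K$ in $C$ has an eigenvector over $\F_p$. But the characteristic polynomial of $c$ is $X^2-2c_1X+1$, and its discriminant $4\alpha c_2^2$ is a non-residue unless $c_2=0$. Hence $c=\pm1$, and $|K|\le2p$. Equality holds for $U\rtimes\langle-1\rangle$, and so $\kappa(G_p)=2p$.

Finally, an element of $G_p$ of prime-power order has order dividing $p$ or $p+1$. Hence $\iota(G_p)\ge p^3$.
\end{proof}

The inequalities in Theorem \ref{T:soluble} follow from Proposition \ref{prop:soluble} and Lemma \ref{lem:reduction}, because $\frac23\cdot2^{-1/3}>\frac12$ and $\frac23\cdot2^{-1/2}>\frac25$. Letting $p$ tend to infinity in Proposition \ref{prop:examples} shows that the exponents are optimal.

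\section{Arbitrary groups}\label{s:general}

Throughout this section $p$ is a fixed prime. In view of (\ref{eq:split}) and (\ref{eq:sylow}), our task is to bound $|G|_{p'}$ in terms of $f(G,N)$ and $\iota_p(G)$, where $N$ is a normal $p$-subgroup and no Hall subgroup is available.

\subsection{Parameters}

For a simple group $S$, possibly abelian, put
\[
\tau(S)=\max\{1,\ |S|_{p'}/\iota_p(S)\}.
\]
For any group $X$, let $\tau(X)$ be the product of the numbers $\tau(S)$ over the factors $S$ of a composition series of $X$. Let $J(X)$ be the product of the numbers $\iota_p(F)$ over the factors $F$ of a chief series of $X$. Clearly $1\le\tau(X)\le|X|$ and $J(X)\ge1$, and neither parameter increases on passing to a quotient. If $X$ is a $p$-group then $\tau(X)=1$.

\begin{lemma}\label{lem:parameters}
Let $H$ be a subgroup of a group $G$.
\begin{enumerate}
\item $J(G)\le\iota_p(G)$ and $|G|_{p'}\le\tau(G)\,\iota_p(G)$.
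\item $J(H)\le J(G)$. More precisely, if $W=A/B$ is a chief factor of $G$, and $W_H=(H\cap A)B/B$, then
\[
J(G)/J(H)\ge\iota_p(W)/\iota_p(W_H).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
If $Y$ is normal in $X$ then $e_p(X)\le e_p(Y)e_p(X/Y)$, and so
\begin{equation}\label{eq:super}
\iota_p(Y)\,\iota_p(X/Y)\le\iota_p(X).
\end{equation}
Applying this along a chief series and along a composition series gives (1).

Next, $\iota_p(Y)\le\iota_p(X)$ for any subgroup $Y$ of $X$. Indeed, take Sylow $p$-subgroups $P_0\le P$ of $Y$ and $X$, and a cyclic subgroup $C$ of largest order in $P$; then $|P_0:P_0\cap C|\le|P:C|$.

Now take a chief series of $G$ passing through $A$ and $B$, and intersect it with $H$. This gives a normal series of $H$ with factors $F_H$, where $F$ runs over the factors of the original series. Refining it to a chief series of $H$ and using (\ref{eq:super}), we get $J(H)\le\prod_F\iota_p(F_H)$. Since $\iota_p(F_H)\le\iota_p(F)$ for each $F$, this proves (2).
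\end{proof}

\subsection{Subgroups of simple groups}

\begin{proposition}\label{prop:simple}
Let $S$ be a simple group which is neither $C_p$ nor $\Alt(n)$ with $n\ge25$. Then $S$ has a non-trivial intravariant $p'$-subgroup $Y$ with $|Y|^5\ge\tau(S)$.
\end{proposition}
\begin{proof}
If $S$ is abelian, take $Y=S$.

Suppose that $S$ is a sporadic group, the Tits group, or $\Alt(n)$ with $5\le n\le24$. Let $a>b$ be the two largest of the orders of the Sylow subgroups of $S$ for the various primes. Inspection of the group orders \cite{Atlas} shows that
\[
|S|\le a^5\quad\text{and}\quad|S|\le ab^5
\]
in every case. (For example, the O'Nan group has $a=2^9$, $b=7^3$ and $|S|<2^{39}$, while the Monster has $a=2^{46}$, $b=3^{20}$ and $|S|<2^{180}$.) Let $Y$ be a Sylow subgroup of order $a$ if $p$ does not divide $a$, and of order $b$ otherwise. Then $|Y|^5\ge|S|_{p'}\ge\tau(S)$.

Every remaining $S$ is the central quotient of a quasisimple simply connected group of Lie type, whose centre has order $d$, say. Let the ambient algebraic group have rank $r$, Coxeter number $h$ and $\nu$ positive roots. Let $U$ be a Sylow subgroup of $S$ for the defining characteristic, and define the real number $q$ by $|U|=q^\nu$. (For the Suzuki and Ree groups it is $q^2$ that is an integer.) The order formulae \cite{Carter} give
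\[
|S|\le q^{2\nu+r}/d,\qquad d\le r+1.
\]
Since $r\le\nu$ we have $|S|\le|U|^3$, and so we may take $Y=U$ if the defining characteristic is not $p$.

Suppose then that the defining characteristic is $p$, so that $q\ge p$. The exponent of $U$ is at most the least power of $p$ which is not less than $h$ (see \cite{Testerman}). We have $h\le p^r$ except in type $G_2$ with $p=2$, where the exponent is at most $8$ and $q\ge4$. So $e_p(S)\le q^r$ in all cases, and
\[
\frac{|S|_{p'}}{\iota_p(S)}\le\frac{q^{\nu+r}}{d}\cdot\frac{q^r}{q^\nu}=\frac{q^{2r}}{d}.
\]
As $q^{2r}/d>1$, it is enough to find an intravariant $p'$-subgroup $Y$ with $|Y|^5\ge q^{2r}/d$.

If $q=2$ then the order formulae show that $|S|_3\ge3^{r/2}$, and if $q=3$ they show that $|S|_2\ge2^r$. In these cases a Sylow $3$-subgroup or a Sylow $2$-subgroup, respectively, will serve.

Otherwise let $Y$ be a Cartan subgroup, that is, a complement to $U$ in $N_S(U)$. It is intravariant by the theorems of Sylow and Schur--Zassenhaus. For a Suzuki or Ree group we have $|Y|=(q^2-1)^{r/2}$ with $q^2\ge8$, which is sufficient. In the other cases $q\ge4$ and $|Y|\ge(q-1)^r/d$, and so we need
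\[
\bigl((q-1)^5/q^2\bigr)^r\ge d^4.
\]
The left side exceeds $15^r$, and $d^4\le(r+1)^4\le15^r$ when $r\ge2$. If $r=1$ then either $d=1$, or else $d=2$ and $q\ge5$, in which case the left side exceeds $16$.
\end{proof}

\subsection{Admissible subgroups}\label{s:admissible}

In this subsection and the next, $G$ is a group which is not a $p$-group, $R=O_p(G)$ is its largest normal $p$-subgroup, and $M/R$ is a minimal normal subgroup of $G/R$. We identify $M/R$ with $S^t$, where $S$ is a simple group other than $C_p$.

Call a subgroup $Q$ of $M$ \emph{admissible} if it satisfies the following conditions, in which $H=N_G(Q)$.
\begin{enumerate}
\item[(A1)] $Q\ne1$ and $Q\cap R=1$.
\item[(A2)] $G=MH$.
\item[(A3)] $\tau(S)^t\le|Q|^5\,\bigl(J(G)/J(H)\bigr)^{1/2}$.
\end{enumerate}
By Lemma \ref{lem:parameters}(2), condition (A3) certainly holds if $|Q|^5\ge\tau(S)^t$. We shall show that an admissible subgroup always exists. The next lemma is a standard Frattini argument.

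\begin{lemma}\label{lem:frattini}
Let $Y$ be a non-trivial intravariant $p'$-subgroup of $S$. Then $M$ has a subgroup $Q$ which maps isomorphically onto $Y^t$ and satisfies \textup{(A1)} and \textup{(A2)}.
\end{lemma}
\begin{proof}
The subgroup $Y^t$ is intravariant in $S^t$. This is trivial if $S$ is abelian, and otherwise it holds because $\Aut(S^t)=\Aut(S)\wr\Sym(t)$. By the Schur--Zassenhaus theorem, $R$ has a complement $Q$ in the preimage of $Y^t$, and all such complements are conjugate under $R$. So every $G$-conjugate of $Q$ is an $M$-conjugate of $Q$, which gives (A2).
\end{proof}

Proposition \ref{prop:simple} and Lemma \ref{lem:frattini} provide an admissible subgroup unless $S=\Alt(n)$ with $n\ge25$.

\subsection{Extensions of alternating groups}\label{s:alternating}

Assume now that $S=\Alt(n)$, where $n\ge25$. Say that an irreducible $\F_p[S^t]$-module is \emph{small} if it is trivial, or if it is the natural module for one direct factor, with the other factors acting trivially. This property is preserved by $\Aut(S^t)=\Sym(n)\wr\Sym(t)$.

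Let $W$ be a chief factor of $G$ contained in $R$. It is centralized by $R$, and by Clifford's theorem it is a direct sum of irreducible $\F_p[S^t]$-modules which are conjugate under $G$. So either all of these summands are small, in which case we call $W$ \emph{small}, or none of them is.

\begin{proposition}\label{prop:large}
If some chief factor $W$ of $G$ contained in $R$ is not small, then there is an admissible subgroup.
\end{proposition}
\begin{proof}
We first show that
\begin{equation}\label{eq:dimension}
\dim W\ge t\,n(n-5)/4.
\end{equation}
Let $V$ be an irreducible summand of $W$, and suppose that exactly $s$ of the direct factors of $S^t$ act non-trivially on $V$. Then $s\ge1$. Over the algebraic closure of $\F_p$, each composition factor of $V$ is a tensor product of $s$ non-trivial irreducible modules for $S$. If $s\ge2$, Theorem \ref{thm:james} gives $\dim V\ge(n-2)^s\ge s\,n(n-5)/4$. If $s=1$ then the composition factor is not natural, since the natural module is realized over $\F_p$ and $V$ is not small; so again $\dim V\ge s\,n(n-5)/4$. As $G$ permutes the $t$ direct factors transitively, each of them acts non-trivially on some summand. So there are at least $t/s$ summands, and (\ref{eq:dimension}) follows.

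Let $Y$ be a Sylow $3$-subgroup of $S$ if $p\ne3$, and a Sylow $2$-subgroup if $p=3$. Then $|Y|\ge2^{n/2}$, because
\[
|S|_3\ge3^{\lfloor n/3\rfloor+\lfloor n/9\rfloor}\ge3^{n/3},\qquad|S|_2\ge2^{\lfloor n/2\rfloor+\lfloor n/4\rfloor-1}.
\]

We claim that two conjugates of $Y$ generate $S$. The $3$-cycles $(i,i+1,i+2)$, with $i$ odd or $i=n-2$, generate $S$ and can be divided into two sets of disjoint cycles. This deals with the Sylow $3$-subgroup. For the Sylow $2$-subgroup, consider the even permutations in $\langle(1,2),(3,4),\dots\rangle$ and those in $\langle(2,3),(4,5),\dots\rangle$. Multiplying suitable double transpositions from these two $2$-groups and squaring, we obtain each $3$-cycle on three consecutive points, and the claim follows.

Hence two conjugates of $Y^t$ generate $S^t$. Since $S^t$ fixes no non-zero vector of $W$, we have $|C_W(Y^t)|\le|W|^{1/2}$.

Take $Q$ as in Lemma \ref{lem:frattini}, and let $H=N_G(Q)$. Then $[H\cap R,Q]\le R\cap Q=1$, and so $W_H\le C_W(Y^t)$. Also $\iota_p(W)=|W|/p$. Lemma \ref{lem:parameters}(2) and (\ref{eq:dimension}) now give
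\[
J(G)/J(H)\ge|W|^{1/2}/p\ge2^{\,t(n(n-5)/8-1)}.
\]
For $n\ge25$ we have $n!\le(n/2)^n$ and $\log_2(n/2)\le\frac52+\frac{n-5}{16}$. Therefore
\[
\tau(S)\le n!/2\le2^{5n/2}\cdot2^{\,n(n-5)/16-1/2},
\]
and taking $t$-th powers yields (A3).
\end{proof}

In the remaining case we lift a diagonal alternating subgroup. That the double cover splits over such a subgroup is a familiar consequence of Theorem \ref{thm:schur}. What we need in addition is a lift through the whole of $R$, which is canonical enough for (A2) to hold.

\begin{proposition}\label{prop:small}
If every chief factor of $G$ contained in $R$ is small, then there is an admissible subgroup.
\end{proposition}
\begin{proof}
Put $n_0=n-1$ if $p$ divides $n$, and $n_0=n$ otherwise, so that $p$ does not divide $n_0$. Let $S_0=\Alt(n_0)\le S$. The natural module for $S$ restricts to the natural module for $S_0$, and the latter is a direct summand of the permutation module $\F_p^{n_0}$. Let
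\[
T=(2.\Alt(n_0))^t
\]
be the universal central extension of $S_0^t$, and let $\pi:T\to S_0^t\le M/R$ be the canonical map.

Let $W$ be a chief factor of $G$ contained in $R$, regarded as a $T$-module by means of $\pi$. We claim that
\begin{equation}\label{eq:vanishing}
H^1(T,W)=H^2(T,W)=0.
\end{equation}
Each irreducible summand of $W$ is a direct summand of a permutation module $\F_p[T/T_0]$, where $T_0$ is either $T$, or the preimage of a point stabilizer in one coordinate. In the second case Theorem \ref{thm:schur} shows that
\[
T_0\cong2.\Alt(n_0-1)\times(2.\Alt(n_0))^{t-1}.
\]
In both cases $T_0$ is perfect and has trivial Schur multiplier, and so $H^1(T_0,\F_p)=H^2(T_0,\F_p)=0$. The claim now follows from Shapiro's lemma \cite[III.6.2]{Brown}.

Let $R=R_0>R_1>\dots>R_m=1$ be part of a chief series of $G$. By the vanishing of $H^2$ in (\ref{eq:vanishing}), a lift of $\pi$ to a homomorphism $T\to M/R_i$ can be lifted further to $M/R_{i+1}$. By the vanishing of $H^1$, any two such further lifts are conjugate under $R_i/R_{i+1}$. It follows by induction that $\pi$ lifts to a homomorphism $\varphi:T\to M$, and that any two lifts of $\pi$ to $M$ are conjugate under $R$.

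Put $k=\lfloor(n-3)/2\rfloor$, so that $k\ge11$ and $2k+2\le n_0$. Let $D\le S_0$ be the copy of $\Alt(k)$ which acts in the same way on $\{1,\dots,k\}$ and on $\{k+1,\dots,2k\}$, and fixes the other points. A double transposition of $\Alt(k)$ becomes a product of four transpositions in $D$, and so it lifts to an involution in $2.\Alt(n_0)$. By Theorem \ref{thm:schur}, the preimage of $D$ is therefore isomorphic to $D\times C_2$. So the derived group $\Delta$ of $\pi^{-1}(D^t)$ is mapped isomorphically onto $D^t$ by $\pi$.

Let $Q=\varphi(\Delta)$. Then $Q$ maps isomorphically onto $D^t$, which gives (A1). We have $(k!/2)^5\ge(2k+4)!$ for $k=11$, and hence by induction for all $k\ge11$. Since $n\le2k+4$, it follows that $|Q|^5\ge|S|^t$, which gives (A3).

To prove (A2), let $g\in G$. It induces on $M/R$ an element of $\Sym(n)\wr\Sym(t)$. After multiplying $g$ by an element of $M$, we may suppose that each of the $t$ components of this element in $\Sym(n)$ is either the identity or the transposition $(2k+1,2k+2)$. Then $g$ normalizes both $S_0^t$ and $D^t$.

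The automorphism which $g$ induces on $S_0^t$ lifts to an automorphism $\gamma$ of the universal central extension $T$. This automorphism preserves $\pi^{-1}(D^t)$, and hence $\Delta$. The map $x\mapsto\varphi(\gamma^{-1}(x))^g$ is another lift of $\pi$, and so it is conjugate to $\varphi$ under some $y\in R$. Comparing the images of $\Delta$, we find that $Q^g=Q^y$. Thus $g\in N_G(Q)R$, and (A2) follows.
\end{proof}

\subsection{The polynomial bound}

\begin{proposition}\label{prop:induction}
If $N$ is a non-trivial normal $p$-subgroup of a group $G$, then
\[
\tau(G)\le f(G,N)^5J(G)^{1/2}.
\]
\end{proposition}
\begin{proof}
We argue by induction on $|G|$. There is nothing to prove if $G$ is a $p$-group. Otherwise choose $R$ and $M$ as in Section \ref{s:admissible}, and note that $N\le R$. By Sections \ref{s:admissible} and \ref{s:alternating} there is an admissible subgroup $Q$. Let $H=N_G(Q)$.

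By (A2), the group $G/M$ is a quotient of $H/Q$, and so $\tau(G/M)\le\tau(H/Q)$. Also $\tau(R)=1$ and $J(H/Q)\le J(H)$. So (A3) gives
\begin{equation}\label{eq:step}
\tau(G)=\tau(S)^t\,\tau(G/M)\le|Q|^5J(G)^{1/2}\cdot\frac{\tau(H/Q)}{J(H/Q)^{1/2}}.
\end{equation}

Suppose that $H$ does not contain $N$. The last fraction in (\ref{eq:step}) is at most $|H/Q|$, and so $\tau(G)\le|H|^5J(G)^{1/2}$, as required.

Suppose instead that $N\le H$. By (A1), the group $H/Q$ is smaller than $G$, and $NQ/Q$ is a non-trivial normal $p$-subgroup of it. By induction, $H/Q$ has a subgroup $K/Q$ not containing $NQ/Q$, such that the last fraction in (\ref{eq:step}) is at most $|K/Q|^5$. Then $K$ does not contain $N$, and $\tau(G)\le|K|^5J(G)^{1/2}$.
\end{proof}

We can now prove Theorem \ref{T:main}, whose upper bound was noted in the introduction. Let $X$ be any non-trivial group, let $N$ be a minimal normal subgroup of $X$, and write $f=f(X,N)$. If $N$ is non-abelian, then $\iota(X)\le f^4$ by Proposition \ref{prop:nonabelian}. If $N$ is a $p$-group, then (\ref{eq:split}), Lemma \ref{lem:parameters}(1), Proposition \ref{prop:induction} and (\ref{eq:sylow}) give
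\[
\iota(X)\le\tau(X)\,\iota_p(X)^2\le f^5\,\iota_p(X)^{5/2}\le2^{5/2}f^{10}.
\]
So Lemma \ref{lem:reduction} applies to every non-trivial group $G$, with $b=2^{5/2}$ and $c=10$. We conclude that
\[
\kappa(G)\ge\tfrac23\cdot2^{-1/4}\,\iota(G)^{1/10}\ge\tfrac12\,\iota(G)^{1/10}.
\]

\begin{thebibliography}{99}

\bibitem{AG} M. Aschbacher and R. Guralnick, Some applications of the first cohomology group, \emph{J. Algebra} \textbf{90} (1984), 446--460.

\bibitem{BGP} L. Babai, A. J. Goodman and L. Pyber, On faithful permutation representations of small degree, \emph{Comm. Algebra} \textbf{21} (1993), 1587--1602.

\bibitem{Becker} O. Becker, The minimal degree of permutation representations of finite groups, arXiv:1204.1668.

\bibitem{BenPorath} O. Ben-Porath, Counting polynomials via Galois actions on root subsets, arXiv:2603.14617.

\bibitem{BSS} J. R. Britnell, N. Saunders and T. Skyner, On exceptional groups of order $p^5$, arXiv:1408.1649.

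\bibitem{Brown} K. S. Brown, \emph{Cohomology of Groups}, Springer, New York, 1982.

\bibitem{Carter} R. W. Carter, \emph{Simple Groups of Lie Type}, Wiley, London, 1972.

\bibitem{Chamberlain} R. Chamberlain, \emph{Permutation Representations of Group Quotients and of Quasisimple Groups}, PhD thesis, University of Warwick, 2020.

\bibitem{Atlas} J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker and R. A. Wilson, \emph{Atlas of Finite Groups}, Clarendon Press, Oxford, 1985.

\bibitem{EST} B. Elias, L. Silberman and R. Takloo-Bighash, Minimal permutation representations of nilpotent groups, \emph{Experiment. Math.} \textbf{19} (2010), 121--128; arXiv:0705.4122.

\bibitem{Gorenstein} D. Gorenstein, \emph{Finite Groups}, Harper and Row, New York, 1968.

\bibitem{GL} R. M. Guralnick and M. W. Liebeck, Permutation representations of nonsplit extensions involving alternating groups, arXiv:1710.10838.

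\bibitem{James} G. D. James, On the minimal dimensions of irreducible representations of symmetric groups, \emph{Math. Proc. Cambridge Philos. Soc.} \textbf{94} (1983), 417--424.

\bibitem{Johnson} D. L. Johnson, Minimal permutation representations of finite groups, \emph{Amer. J. Math.} \textbf{93} (1971), 857--866.

\bibitem{Lev} A. Lev, On large subgroups of finite groups, \emph{J. Algebra} \textbf{152} (1992), 434--438.

\bibitem{Roquette} P. Roquette, Realisierung von Darstellungen endlicher nilpotenter Gruppen, \emph{Arch. Math.} \textbf{9} (1958), 241--250.

\bibitem{Schur} I. Schur, \"Uber die Darstellung der symmetrischen und der alternierenden Gruppe durch gebrochene lineare Substitutionen, \emph{J. Reine Angew. Math.} \textbf{139} (1911), 155--250.

\bibitem{Testerman} D. M. Testerman, $A_1$-type overgroups of elements of order $p$ in semisimple algebraic groups and the associated finite groups, \emph{J. Algebra} \textbf{177} (1995), 34--76.

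\bibitem{Zheng} S. Zheng, The optimal exponent in the Babai--Goodman--Pyber theorem, arXiv:2611.32149.

\end{thebibliography}

\end{document}
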